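\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Intersection Bodies of Polytopes via Pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Berlow, Brandenburg, Meroni and Shankar that every full-dimensional polytope has a semialgebraic intersection body. The only tool is the formula for the volume of a pyramid. One argument covers all positions of the origin and all hyperplanes, generic or not. It also yields an algorithm for the radial function and a bound on its degree.
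\end{abstract}

\section{Introduction}

This note gives an elementary approach to the semialgebraicity of intersection bodies of polytopes. The intersection body of a convex body, introduced by Lutwak \cite{Lut88}, records the volumes of all its sections by hyperplanes through the origin. It is a basic object of geometric tomography \cite[Chapter 8]{Gar06}, best known for its part in the solution of the Busemann--Petty problem \cite{GKS99}.

Berlow, Brandenburg, Meroni and Shankar proved that the intersection body $IP$ of a full-dimensional polytope $P\subset\R^d$ is semialgebraic, i.e.\ a finite boolean combination of sets given by polynomial inequalities \cite[Theorem 3.2]{BBMS22}. They show that the sections of $P$ have constant combinatorial type on each open chamber of a hyperplane arrangement, triangulate these sections simultaneously, and add up determinants. A signed decomposition handles the case $0\notin P$, and the walls of the arrangement are reached by taking closures. The method was extended to affine sections and to halfspaces in \cite{BDM25,BDM26}. Rational formulas for central sections already appear in work of Filliman \cite{Fil92}.

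Another route is to triangulate $P$ itself and use the formula of Curry and Schoenberg \cite{CS66} for sections of a simplex; see \cite[Theorem 4.1]{Mar26} and the history given there. This moves the work into the proof of that formula. It also leaves special directions to be treated: those in which two vertices have the same height, and those in which the hyperplane contains a facet shared by two simplices.

Our contribution is a proof that needs no triangulation, determinant, combinatorial equivalence, signed decomposition, limit argument or quantifier elimination. We look at the \emph{caps} that a hyperplane cuts off the faces of $P$, and decompose each cap into pyramids with a common apex. Two choices of the apex do all the work. If the apex lies \emph{on} the hyperplane, the section drops out, and the volume of the cap is expressed through caps of lower dimension. If the apex lies \emph{off} the hyperplane, the volume of the section is the only unknown left, and we solve for it.

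Recursions of this kind are well known in volume computation, and we do not claim them as new. Lasserre \cite{Las83} computes the volume of a polytope from the volumes of its facets, and de Boor and H\"ollig \cite{dBH82} give a facet recurrence for polyhedral splines. Varsi \cite{Var73} dissects a cap of a simplex recursively into pyramids. Closest to our induction is the algorithm of Kromer and Bothe \cite{KB21} for truncated polyhedra in $\R^3$, which applies the divergence theorem recursively with suitably placed origins. The three-dimensional form of Lemma~\ref{lem:caps}(ii) is used in the same field, e.g.\ in \cite{Mari26}. What we add is the observation that, with the normal vector as the variable, these identities prove the whole theorem.

Section~\ref{sec:proof} contains the complete proof, which consists of Lemma~\ref{lem:caps} and Theorem~\ref{thm:main}. The other two sections are consequences. Section~\ref{sec:algorithm} turns the proof into an algorithm, and Section~\ref{sec:degree} reads off a degree bound.

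\section{The Radial Function is Piecewise Rational}\label{sec:proof}

Throughout, $P\subset\R^d$ is a full-dimensional polytope, and we make no assumption on the position of the origin. Faces are nonempty, and $P$ is a face of itself. We write $\vol_k$ for $k$-dimensional volume, where $\vol_0$ counts points.

\begin{definition}
The \emph{intersection body} of $P$ is $IP=\{0\}\cup\{x\in\R^d\setminus\{0\}\mid \rho(x)\ge 1\}$, where
\[
\rho(x)=\frac{\vol_{d-1}(P\cap x^\perp)}{\|x\|}
\]
is its \emph{radial function}.
\end{definition}

\begin{definition}
Let $F$ be a face of $P$ and $x\in\R^d$. The \emph{cap} of $F$ and its volume are
\[
F_x=\{y\in F\mid \ip{x}{y}>0\},\qquad w_F(x)=\vol_{\dim F}(F_x).
\]
The \emph{region} of a nonempty set $S$ of vertices of $P$ is
\[
C_S=\{x\in\R^d\mid \ip{x}{v}>0 \text{ for all } v\in S,\ \ \ip{x}{v}\le 0\text{ for all other vertices } v\}.
\]
A function is \emph{rational on $C_S$} if it agrees there with a quotient $p/q$ of polynomials, with $q>0$ on $C_S$.
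\end{definition}

Sums and products of functions that are rational on $C_S$ are again rational on $C_S$.

\begin{example}\label{ex:cube}
Let $P=[-1,1]^3$ and let $S$ consist of $(1,1,1)$ and its three neighbors. Then $C_S$ is the set of $x$ whose coordinates satisfy the three strict triangle inequalities. The section $P\cap x^\perp$ is a hexagon. Three facets of $P$ have triangular caps, and the other three have pentagonal caps. We return to this region in Example~\ref{ex:cube2}.
\end{example}

For a polytope $G$, let $h_G(z)$ be the distance from $z$ to the affine hull of $G$. If $G$ is a facet of $F$, then $h_G$ is an affine function on $F$, because $F$ lies on one side of $G$. A polytope $K$ of dimension $k\geq1$ decomposes into the pyramids over its facets with any given apex $z\in K$. This gives the \emph{pyramid formula}
\begin{equation}\label{eq:pyramid}
k\,\vol_k(K)=\sum_{E\text{ facet of }K}h_E(z)\,\vol_{k-1}(E).
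\end{equation}

\begin{lemma}\label{lem:caps}
Let $F$ be a face of $P$ of dimension $k\ge1$ with $F_x\neq\emptyset$, and let $z\in F$ satisfy $\ip{x}{z}\ge0$. With $G$ running over the facets of $F$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $\ip{x}{z}=0$, then $\ k\,w_F(x)=\sum_G h_G(z)\,w_G(x)$.
\item[\textup{(ii)}] If $F=P$, then $\ d\,w_P(x)=\sum_G h_G(z)\,w_G(x)+\ip{x}{z}\,\rho(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty cap is relatively open in its face, so its closure has the same affine hull as the face and the same volume as the cap. We apply \eqref{eq:pyramid} to $K=\overline{F_x}=\{y\in F\mid\ip{x}{y}\ge0\}$. The relative boundary of $K$ consists of the caps $G_x$ and the section $F\cap x^\perp$. Hence the facets of $K$ are the closures of the nonempty caps $G_x$, together with $F\cap x^\perp$ if this has dimension $k-1$. None is listed twice, since the $G$ have distinct affine hulls and no cap meets $x^\perp$.

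The caps contribute $\sum_G h_G(z)\,w_G(x)$. In case (i) the section contains $z$, so it contributes nothing. In case (ii) the distance from $z$ to $x^\perp$ is $\ip{x}{z}/\|x\|$, so the section contributes $\ip{x}{z}\,\rho(x)$. This remains true when the section is not a facet, as then $\rho(x)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every full-dimensional polytope $P\subset\R^d$, the function $\rho$ is rational on each region $C_S$, and the set $IP$ is semialgebraic.
\end{theorem}

\begin{proof}
Fix $S$ and let $x\in C_S$. We show by induction on $k=\dim F$ that $w_F$ is rational on $C_S$ for every face $F$. If $S$ contains all or none of the vertices of $F$, then $w_F$ is the constant $\vol_k(F)$ or $0$. This covers $k=0$. Otherwise, fix vertices $a\in S$ and $b\notin S$ of $F$. Since $\ip{x}{a}>0\ge\ip{x}{b}$, we have $\ip{x}{a-b}>0$, and the segment $[a,b]$ meets $x^\perp$ in the point
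\[
z=\frac{\ip{x}{a}\,b-\ip{x}{b}\,a}{\ip{x}{a-b}}.
\]
As each $h_G$ is affine on $F$, Lemma~\ref{lem:caps}(i) gives
\begin{equation}\label{eq:recursion}
w_F(x)=\frac1k\sum_{G\text{ facet of }F}\frac{\ip{x}{a}\,h_G(b)-\ip{x}{b}\,h_G(a)}{\ip{x}{a-b}}\;w_G(x).
\end{equation}
The numbers $h_G(a)$ and $h_G(b)$ do not depend on $x$, so this completes the induction.

Now fix any $a\in S$. Lemma~\ref{lem:caps}(ii) with $z=a$ gives
\begin{equation}\label{eq:rho}
\rho(x)=\frac{1}{\ip{x}{a}}\Bigl(d\,w_P(x)-\sum_{G\text{ facet of }P}h_G(a)\,w_G(x)\Bigr).
\end{equation}
Thus $\rho=p_S/q_S$ on $C_S$, for polynomials $p_S,q_S$ with $q_S>0$ on $C_S$.

Finally, let $x\ne0$. As $P$ is full-dimensional, some vertex lies outside $x^\perp$, so $x$ or $-x$ belongs to a region. Since $\rho(-x)=\rho(x)$, we obtain
\[
IP=\{0\}\cup A\cup(-A),\qquad\text{where}\quad A=\bigcup_{S\neq\emptyset}\{x\in C_S\mid p_S(x)\ge q_S(x)\}.
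\]
The union is finite and each $C_S$ is given by linear inequalities, so $IP$ is semialgebraic.
\end{proof}

The regions need not be open or full-dimensional. The next example shows that this matters: $IP$ is not always the closure of its part in generic directions.

\begin{example}
Let $P=[-1,1]^2\times[0,2]$ and let $S$ be the set of its four top vertices. Then $C_S$ is the ray $\{te_3\mid t>0\}$. On this ray $w_P=8$, the bottom facet has $w_G=0$, and the other facets have $w_G=4$. For $a=(1,1,2)$, formula \eqref{eq:rho} gives $\rho(x)=(24-16)/(2x_3)=4/x_3$. On the other hand, if $0<|x_1|+|x_2|\le 2x_3$, then $P\cap x^\perp$ projects onto half of the square $[-1,1]^2$, and so $\rho(x)=2/x_3$. Hence the points $te_3$ with $2<t\le4$ lie in $IP$ but are not limits of points of $IP$ off the axis. The proof above includes them without a separate case.
\end{example}

\section{The Algorithm}\label{sec:algorithm}

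The proof of Theorem~\ref{thm:main} computes $\rho$ on a region in one pass through the faces of $P$. If $S$ contains all vertices, then $\rho=0$ on $C_S$, so we assume that it does not. We call an edge $[a,b]$ of $P$ \emph{cut} if $a\in S$ and $b\notin S$. The graph of a polytope is connected, so every face with vertices both in and outside $S$ has a cut edge. Substituting \eqref{eq:recursion} for $F=P$ into \eqref{eq:rho}, with the same vertex $a$, cancels the factor $\ip{x}{a}$ and leaves
\begin{equation}\label{eq:rho2}
\rho(x)=\sum_{G\text{ facet of }P}\frac{h_G(b)-h_G(a)}{\ip{x}{a-b}}\;w_G(x).
\end{equation}

\medskip
\noindent\textbf{Algorithm 1} (the radial function on a region).\\
\emph{Input:} the polytope $P$ and a nonempty proper subset $S$ of its vertices.\\
\emph{Output:} a rational function that equals $\rho$ on $C_S$.
\begin{enumerate}
\item Go through the proper faces $F$ of $P$ by increasing dimension. If $S$ contains all vertices of $F$, set $w_F=\vol_{\dim F}(F)$. If it contains none, set $w_F=0$. Otherwise choose a cut edge $[a,b]$ of $F$ and compute $w_F$ by \eqref{eq:recursion}.
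\item Choose a cut edge $[a,b]$ of $P$ and return \eqref{eq:rho2}.
\end{enumerate}

\begin{example}[Continuation of Example~\ref{ex:cube}]\label{ex:cube2}
Let $G$ be the facet $y_2=-1$ of the cube. Its only vertex in $S$ is $v=(1,-1,1)$, and we put $\sigma=\ip{x}{v}=x_1-x_2+x_3$. By \eqref{eq:recursion}, the edge from $v$ to $(1,-1,-1)$ has a cap of length $\sigma/x_3$. Applying \eqref{eq:recursion} to $G$ with $a=v$ and $b=(-1,-1,1)$ then gives $w_G=\sigma^2/(2x_1x_3)$. By symmetry, the opposite facet has a cap of area $4-w_G$. Formula \eqref{eq:rho2} with $a=(1,1,-1)$ and $b=(1,-1,-1)$ involves only these two facets, and yields
\[
\rho(x)=\frac{4-2w_G}{x_2}=\frac{2(x_1x_2+x_1x_3+x_2x_3)-x_1^2-x_2^2-x_3^2}{x_1x_2x_3}.
\]
After changing the sign of $x_1$, the equation $\rho=1$ defines the cubic surface found in \cite[Example 5.3]{BBMS22}.
\end{example}

\section{Degree Bound}\label{sec:degree}

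The recursion also identifies a denominator of $\rho$. We keep the set $S$ from Section~\ref{sec:algorithm}. For a face $F$, let $q_F$ be the product of the linear forms $\ip{x}{a-b}$ over all cut edges $[a,b]$ of $F$.

\begin{prop}\label{prop:degree}
Suppose that $P$ has $m$ cut edges. Then $\rho=p/q_P$ on $C_S$, where $p$ is a form of degree $m-1$, possibly zero. In particular, $\{x\in C_S\mid\rho(x)=1\}$ lies in the zero set of the polynomial $q_P-p$ of degree $m$.
\end{prop}

\begin{proof}
Use a cut edge $[a,b]$ in \eqref{eq:recursion} and \eqref{eq:rho2}. A facet $G$ of $F$ that contains this edge has $h_G(a)=h_G(b)=0$ and drops out. For every other facet, $\ip{x}{a-b}\,q_G$ divides $q_F$. By \eqref{eq:recursion} and induction, $q_Fw_F$ therefore agrees on $C_S$ with a form of degree $\deg q_F$. By \eqref{eq:rho2}, $q_P\,\rho$ agrees on $C_S$ with a form of degree $m-1$.
\end{proof}

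If $x\in C_S$ and $x^\perp$ contains no vertex of $P$, then $m$ is the number of vertices of $P\cap x^\perp$. In this case Proposition~\ref{prop:degree} recovers the bound of \cite[Proposition 5.5]{BBMS22}. There a factor $\|x\|^2$ has to be divided out of the numerator, while here it never arises.

\end{document}
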